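\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Ff}{F_{\!f}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\begin{document}
\title[Eigenvalues of order five]{Galois conjugation and eigenvalues of order five on the first Milnor fiber cohomology of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monodromy on the first Milnor fiber cohomology of a hyperplane arrangement of rank at least three is conjectured to have no eigenvalue of order at least five. After the work of Xie, Yu and Zheng, the problem is to exclude order five for non-real arrangements. We consider arrangements with no edge of codimension two and multiplicity $10,15,20,\dots$. For these we prove the conjecture over every subfield of $\C$ not containing $\sqrt5$, with no bound on the number of hyperplanes. We also prove it for line arrangements whose realization space is connected up to complex conjugation, and for arrangements whose dual $(5)$-graph has at most three connected components. Comparing two Galois actions on the cohomology of the cyclic quintuple plane, we obtain a fibration over a curve of genus at least two. Such a fibration is then excluded by an inequality for tight frames.
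\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
Let $X=\bigcup_{i=1}^dX_i\subset\PP^{n-1}$ be a reduced essential hyperplane arrangement with $n\geqslant3$. Let $f$ be a defining polynomial, and $\Ff=f^{-1}(1)$ the Milnor fiber. We are concerned with the conjecture that the monodromy eigenspace $H^1(\Ff,\C)_\la$ vanishes whenever ${\rm ord}\,\la\geqslant5$, see \cite[Conjecture~1.9]{PS2} and \cite{Sa}. Xie, Yu and Zheng \cite{XYZ} proved this for ${\rm ord}\,\la\geqslant6$, and also for ${\rm ord}\,\la=5$ if $X$ is real. We study order five for complex arrangements under the condition
$$\hbox{No edge of codimension two has multiplicity $5r$ with $r\geqslant2$.}\leqno{\rm(M)}$$
It holds for instance if these multiplicities are at most 9. The same condition with 5 replaced by 3 is used in \cite{PS2} to determine the eigenspaces of order three.
\sk
Following \cite{Sa}, the {\it dual $(5)$-graph} has the $X_i$ as vertices, with $X_i$ and $X_j$ joined if the number of hyperplanes containing $X_i\cap X_j$ is prime to 5. Two ordered arrangements are called {\it lattice isotopic} if they lie in the same connected component of the space of ordered arrangements with a given intersection lattice. For $\si\in{\rm Aut}(\C)$, we get an ordered arrangement $X^\si$ with the same lattice as $X$ by applying $\si$ to the equations. The complex conjugate is denoted by $\overline X$.
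\msn
{\bf Theorem~1.} {\it Assume {\rm(M)}. Then $H^1(\Ff,\C)_\la=0$ for ${\rm ord}\,\la\geqslant5$ in each of the following cases.
\sk\noindent
{\rm(a)} The $X_i$ are defined over a subfield of $\C$ which does not contain $\sqrt5$.
\sk\noindent
{\rm(b)} We have $n=3$, and any realization of the lattice of $X$ is lattice isotopic to $X$ or $\overline X$.
\sk\noindent
{\rm(c)} The dual $(5)$-graph of $X$ has at most three connected components.}
\ms
Case (a) covers all imaginary quadratic fields and all cyclotomic fields of conductor prime to 5. Cases (a) and (b) are deduced from the next theorem, where the multiplicities are arbitrary.
\msn
{\bf Theorem~2.} {\it Assume $n=3$ and $H^1(\Ff,\C)_\la\ne0$ with ${\rm ord}\,\la=5$. Let $S$ be the smooth projective model of the cyclic covering $\{w^5=f\}$ of $\PP^2$ constructed in $(1.1)$. Then at least one of the following holds.
\sk\noindent
{\rm(i)} There is a $\mu_5$-equivariant surjective morphism with connected fibers from $S$ to a smooth projective curve of genus at least two on which $\mu_5$ acts faithfully.
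\sk\noindent
{\rm(ii)} For any $\si\in{\rm Aut}(\C)$ with $\si(\sqrt5)=-\sqrt5$, the arrangement $X^\si$ is lattice isotopic neither to $X$ nor to $\overline X$.}
\ms
We show that (i) never occurs under (M). This does not settle the conjecture in full. A counterexample in $\PP^2$, if there is one, either has a point of multiplicity $5r\geqslant10$, or satisfies (ii) and has a dual $(5)$-graph with at least four connected components.
\sk
The closest earlier result is \cite{XYZ}, which applies the Hodge index theorem to the class $\sqrt{-1}\,\om\wedge\overline\om$ of a holomorphic eigenform $\om$, and combines this with the inequalities of Hirzebruch and Shnurnikov. We use the same class, and compare it for different eigenvalues. Vanishing for a connected dual graph, and for disconnected graphs satisfying additional conditions, is due to Saito \cite{Sa}. Under (M) and for order five, case (c) removes these conditions when there are two or three components. For general plane curves, the irregularity of a cyclic covering need not come from a pencil, see \cite{ACL}.
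\sk
The exclusion of (i) leads to 5-nets and to one type of 3-multinet. The relation between multinets and pencils is due to Falk and Yuzvinsky \cite{FY}, and the non-existence of 5-nets to Stipins and Yuzvinsky \cite{Yu}. We give direct arguments for the cases we need. They use the balanced metrics of \cite{Ba}, \cite{KN}. The use of such metrics and of the frame potential for Hirzebruch-type inequalities appears in \cite{dBP}, \cite{dBPV}. For the multinet case we need in addition the local inequality of Lemma~2.3.
\sk
Section~1 compares the Galois conjugates of the cyclic covering and contains the proof of Theorem~2. Section~2 excludes the fibration and contains the proof of Theorem~1.

\bigskip\bigskip
\centerline{\bf 1. Galois conjugates of the cyclic quintuple plane}
\bsn
We attach an endomorphism of the first cohomology to each singular point of a line arrangement, and study the traces of their products.
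\msn
{\bf 1.1.~The cyclic covering.} Let $L=\bigcup_{i=1}^dL_i\subset\PP^2$ be an essential line arrangement, with $L_i=\{\ell_i=0\}$ and $f=\prod_i\ell_i$. The order of any eigenvalue divides $d$, so we assume $d\in5\Z$. Set $m_P:={\rm mult}_PL$.
\sk
Let $Y\to\PP^2$ be the blow-up at all $P\in{\rm Sing}\,L$. Denote the exceptional curves by $E_P$, and the pull-back of a general line by $H$. Let $S_0$ be the normalization of $Y$ in the function field of $\{w^5=f\}\subset\PP(1,1,1,d/5)$. Its branch divisor $B\subset Y$ has normal crossings. It consists of the proper transforms of the $L_i$ and of the $E_P$ with $m_P\notin5\Z$. Let $S$ be the minimal resolution of $S_0$, with the natural morphism
$$\rho:S\to Y.$$
An element $\ep\in\mu_5$ acts on $S$ by the automorphism $\gamma_\ep$ with $\gamma_\ep^*w=\ep w$.
\sk
The singularities of $S_0$ are cyclic quotient singularities over the nodes of $B$, and they are resolved by chains of rational curves \cite[III.5]{BHPV}. So the inverse image of a connected component of $B$ is a connected union of rational curves. Each of these curves is stable by $\mu_5$. If $m_P\in5\Z$, then $C_P:=\rho^{-1}(E_P)$ is a smooth connected cyclic covering of $E_P$, totally ramified at the $m_P$ points given by the lines through $P$. At each of these points, $\gamma_\ep$ multiplies a local coordinate of $C_P$ by $\ep$. For $m_P=5$, the genus of $C_P$ is 6.
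\sk
Set
$$V_k:=\{v\in H^1(S,\C)\mid\gamma_\ep^*v=\ep^kv\ \ (\ep\in\mu_5)\}\qquad(k\in\Z/5\Z).$$
The part of $S$ over $\PP^2\setminus L$ is $\Ff/\mu_{d/5}$, and $\mu_5$ preserves each irreducible component of its complement. By the Gysin sequence, the four spaces $V_k$ with $k\ne0$ are thus identified with the four eigenspaces $H^1(\Ff,\C)_\la$ with ${\rm ord}\,\la=5$. They have the same dimension, since the action is defined over $\Q$.
\msn
{\bf 1.2.~The operators $T_P$.} For a divisor $A$ on $Y$, consider the alternating form
$$\langle u,v\rangle_A:=\int_Su\cup v\cup c_1(\rho^*A)\qquad\bigl(u,v\in H^1(S,\Q)\bigr).$$
For $A=H$ it is a polarization. Define $T_P\in{\rm End}\,H^1(S,\Q)$ by
$$\langle T_Pu,v\rangle_H=\langle u,v\rangle_{E_P}\qquad(P\in{\rm Sing}\,L).\leqno(1.2.1)$$
The $T_P$ preserve the Hodge decomposition and commute with $\mu_5$.
\sk
Let $(\ ,\ )$ be the Hodge metric on $H^1(S,\C)$. It is given by $(u,v)=\sqrt{-1}\,\langle u,\overline v\rangle_H$ on $H^{1,0}$, and by the opposite expression on $H^{0,1}$, the two spaces being orthogonal. It is positive definite, and the $T_P$ are self-adjoint. The real numbers $(v,v)$ and $(T_Pv,v)$ do not change if $v$ is replaced by $\overline v$.
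\msn
{\bf Lemma~1.2.} {\it If $\om,\om'\in H^0(S,\Omega^1_S)$ are eigenvectors of $\mu_5$, then}
$$5\int_S\om\wedge\om'\wedge\overline{\om\wedge\om'}=(\om,\om)(\om',\om')-\sum_P\,(T_P\om,\om)(T_P\om',\om').\leqno(1.2.2)$$
\msn
{\it Proof.} The class of $\sqrt{-1}\,\om\wedge\overline\om$ has degree zero on every rational curve, so it comes from $S_0$. It is also $\mu_5$-invariant, hence it equals $\rho^*N$ for some $N\in H^2(Y,{\mathbb R})$. By the projection formula,
$$5\,N{\cdot}H=(\om,\om),\qquad5\,N{\cdot}E_P=(T_P\om,\om).$$
Define $N'$ in the same way from $\om'$. The left-hand side of (1.2.2) is $5\,\rho^*N{\cdot}\rho^*N'=25\,N{\cdot}N'$. The formula follows from
$$N{\cdot}N'=(N{\cdot}H)(N'{\cdot}H)-\sum_P\,(N{\cdot}E_P)(N'{\cdot}E_P).\eqno\Box$$
\msn
{\bf 1.3.~Conjugation of traces.} Let ${\bf P}=(P_1,\dots,P_s)$ be a sequence of singular points of $L$, possibly empty and possibly with repetitions. Set
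$$t_k(L,{\bf P}):=\tr\bigl(T_{P_1}\cdots T_{P_s}\mid V_k\bigr).$$
We identify the singular points of ordered arrangements having the same lattice.
\msn
{\bf Proposition~1.3.} {\it The number $t_k(L,{\bf P})$ is invariant under lattice isotopy. If $\si\in{\rm Aut}(\C)$ acts on $\mu_5$ by $\ep\mapsto\ep^j$, then}
$$t_k(L^\si,{\bf P})=\si\bigl(t_k(L,{\bf P})\bigr)=t_{jk}(L,{\bf P}).\leqno(1.3.1)$$
\msn
{\it Proof.} Consider the variety of tuples $(\ell_1,\dots,\ell_d)$ with the given lattice. Two points of a connected component can be joined by a chain of images of smooth connected curves. Over such a curve, the construction in (1.1) gives a smooth projective family with an action of $\mu_5$. Indeed, the centers of the blow-up are disjoint sections, and the branch divisor has relative normal crossings. The classes of $\rho^*H$ and $\rho^*E_P$ are locally constant in this family. Hence so are the $T_P$ and their traces.
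\sk
The surface associated with $L^\si$ is the conjugate $S^\si$. Algebraic de Rham cohomology gives a $\si$-linear bijection
$$H^1(S,\C)\to H^1(S^\si,\C).$$
The forms in (1.2.1) are defined algebraically up to one common constant, so this bijection commutes with the $T_P$. It transforms $\gamma_\ep^*$ into $\gamma_{\si(\ep)}^*$, and the eigenvalue $\ep^k$ into $\si(\ep)^k$. So it sends $V_k$ onto the space with the {\it same} index $k$ for $S^\si$. This gives the first equality of (1.3.1).
\sk
On the other hand, ${\rm id}\otimes\si$ is a $\si$-linear automorphism of $H^1(S,\Q)\otimes_\Q\C$. It commutes with the $T_P$ and with each $\gamma_\ep^*$, since these are defined over $\Q$. So it sends $V_k$ onto $V_{jk}$. This gives the second equality.\hfill$\Box$
\msn
{\bf 1.4.~Proof of Theorem~2.} Write $L$ for $X$, and assume (ii) fails for some $\si$. Since $\si(\sqrt5)=-\sqrt5$, we have $j=\pm2$ in Proposition~1.3. Applying the proposition to $\si$ and to complex conjugation, we get
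$$t_j(L,{\bf P})=t_1(L^\si,{\bf P})=t_{j'}(L,{\bf P})\quad\hbox{for all }{\bf P}.\leqno(1.4.1)$$
Here $j'=1$ if $L^\si$ is lattice isotopic to $L$, and $j'=-1$ if it is lattice isotopic to $\overline L$.
\sk
View $V_j$ and $V_{j'}$ as modules over the free associative $\C$-algebra generated by the symbols $T_P$. They are nonzero by (1.1). The $T_P$ are self-adjoint and preserve the Hodge decomposition. So each of the two modules is a direct sum of simple submodules, each contained in $H^{1,0}$ or in $H^{0,1}$. By (1.4.1) they have the same character, and hence the same simple factors. We can thus find simple submodules $W\subset V_j$ and $W'\subset V_{j'}$, each of pure Hodge type, and an isomorphism $\phi:W\to W'$. By Schur's lemma $\phi^*\phi$ is a positive scalar, so we may assume that $\phi$ is an isometry.
\sk
Take a unit vector $v\in W$. Let $\om$ be whichever of $v,\overline v$ is of type $(1,0)$, and define $\om'$ in the same way from $\phi(v)$. Then
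$$(\om,\om)=(\om',\om')=1,\qquad(T_P\om,\om)=(T_P\om',\om')\quad\hbox{for all }P.$$
The right-hand side of (1.2.2) therefore has the same value for the pair $\om,\om'$ as for the pair $\om,\om$. The latter value is zero. Hence
$$\om\wedge\om'=0.$$
The two forms are linearly independent, since $\om\in V_{\pm2}$ and $\om'\in V_{\pm1}$. By the Castelnuovo--de Franchis theorem \cite[IV.5]{BHPV}, they are pulled back by a surjective morphism $\psi:S\to C$ with connected fibers, where $C$ is a smooth projective curve of genus at least two.
\sk
A curve on $S$ is contracted by $\psi$ if and only if $\om$ restricts to zero on it. So $\mu_5$ permutes the fibers of $\psi$, and acts on $C$. This action is faithful, because $\om$ is not invariant. Thus (i) holds.\hfill$\Box$

\bigskip\bigskip
\centerline{\bf 2. Proof of Theorem~1}
\bsn
We show that a fibration as in Theorem~2\,(i) gives a very regular partition of the lines under (M), and that no such partition exists.
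\msn
{\bf 2.1.~Uniform colorings.} Given a partition of the lines into {\it colors}, we call a point {\it mixed} if it lies on two lines of different colors. Let $k\geqslant3$, and let $m_1,\dots,m_k$ be positive integers with sum 5. A {\it uniform coloring of type} $(m_1,\dots,m_k)$ is a partition into $k$ non-empty colors such that every mixed point lies on exactly $m_a$ lines of color $a$ for each $a$.
\msn
{\bf Proposition~2.1.} {\it If {\rm(M)} and condition {\rm(i)} of Theorem~$2$ hold for $L$, then $L$ has a uniform coloring.}
\msn
{\it Proof.} Let $\psi:S\to C$ be the fibration. It contracts all rational curves, so it induces a morphism $\varphi:Y\to C/\mu_5$ with connected fibers. As $Y$ is rational, we have $C/\mu_5\cong\PP^1$. Let $c_1,\dots,c_k$ be the fixed points of $\mu_5$ on $C$. The Hurwitz formula gives $2g(C)-2=4k-10$, so $k\geqslant3$. Let $e_a\in\{1,2,3,4\}$ be such that $\ep\in\mu_5$ multiplies a local coordinate at $c_a$ by $\ep^{e_a}$.
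\sk
By (1.1), the inverse image of each connected component of $B$ is mapped by $\psi$ to a fixed point. We give $L_i$ the color $a$ if the component containing its proper transform goes to $c_a$. A mixed point then has multiplicity divisible by 5, hence equal to 5 by (M).
\sk
At least two colors occur. Suppose not. Since $k\geqslant3$, there are then two branch points of $C\to\PP^1$ whose fibers under $\varphi$ contain no component of $B$. Their pull-backs to $S$ are divisible by 5, and $\rho$ is unramified at the generic points of their components. So the two fibers are themselves divisible by 5 as divisors on $Y$. Taking the two points to be $0$ and $\infty$, we see that $\varphi$ is the fifth power of a rational function on $\PP^2$. This contradicts the connectedness of its fibers. In particular, mixed points exist.
\sk
Let $P$ be a mixed point, lying on $m_{P,a}$ lines of color $a$. Then $C_P\to C$ is non-constant. Its degree $n_P$ is at most 5 by the Hurwitz formula, since $g(C_P)=6$ and $g(C)\geqslant2$. By equivariance, the ramification index at a fixed point over $c_a$ is congruent to $e_a$ modulo 5, and hence equal to $e_a$. The other points over $c_a$ form free orbits. Thus
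$$n_P-e_am_{P,a}\in5\Z_{\geqslant0}\qquad(a=1,\dots,k).\leqno(2.1.1)$$
If $n_P=5$, all the $m_{P,a}$ are divisible by 5, and $P$ is not mixed. So $n_P\leqslant4$, and $m_{P,a}=n_P/e_a>0$ for every $a$. Summing over $a$, we get $n_P\sum_a1/e_a=5$. Therefore $n_P$ and the $m_{P,a}$ are independent of $P$.\hfill$\Box$
\msn
{\bf 2.2.~Reduction to two types.} Fix a uniform coloring of $L$. Let $\Sigma$ be the set of mixed points, and $f_a$ the product of the $\ell_i$ of color $a$. If a line of color $a$ contains $\nu$ points of $\Sigma$, then $\deg f_b=\nu m_b$ for all $b\ne a$. Since $k\geqslant3$, the number $\nu$ is the same for all lines. We get
$$\deg f_a=\nu m_a,\qquad d=5\nu,\qquad|\Sigma|=\nu^2.\leqno(2.2.1)$$
Here $\nu\geqslant2$, since $L$ is essential.
\msn
{\bf Lemma~2.2.} {\it Either $L$ has a uniform coloring of type $(1,1,1,1,1)$, or the given coloring has type $(2,2,1)$ up to order and}
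$$f_1-cf_2=c'f_3^2\qquad\hbox{\it for some }c,c'\in\C^*.\leqno(2.2.2)$$
\msn
{\it Proof.} Suppose first that there are coprime forms $g_1,g_2$ of degree $\nu$ vanishing on $\Sigma$. By (2.2.1) and B\'ezout's theorem, they meet transversally and only in $\Sigma$. Each $L_i$ contains $\nu$ base points of the pencil they span, so it lies in a unique member. Two lines in different members meet in $\Sigma$. Conversely, two lines meeting in $\Sigma$ lie in different members, because all members are smooth along $\Sigma$. A given line meets exactly $4\nu$ other lines in $\Sigma$, so its member contains exactly $5\nu-4\nu=\nu$ of the lines. The lines therefore fill five members, and these define a uniform coloring of type $(1,1,1,1,1)$.
\sk
If $m_a=m_b=1$ for some $a\ne b$, we can take $g_1=f_a$, $g_2=f_b$. The only other type is $(2,2,1)$. In this case $f_1$ and $f_2$ cut out the same divisor on each line of color 3, so $f_1/f_2$ is a nonzero constant on it. Two lines of color 3 meet outside $\Sigma$, hence outside $\{f_1f_2=0\}$. So the constant $c$ is the same for all of them, and
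$$f_1-cf_2=f_3\,g\qquad\hbox{with }g\ne0,\ \deg g=\nu.$$
At a point of $\Sigma$, the left-hand side has multiplicity at least two and $f_3$ has multiplicity one. So $g$ vanishes on $\Sigma$. If $g$ is prime to $f_3$, the first paragraph applies. Otherwise $g$ vanishes on some line of color 3. It then has at least $\nu+1$ zeros on each of the other lines of color 3, and is a constant multiple of $f_3$.\hfill$\Box$
\msn
{\bf 2.3.~A local inequality.} For a nonzero vector $u$ of a Hermitian space, we denote by $\Pi_u$ the orthogonal projector onto $\C u$.
\msn
{\bf Lemma~2.3.} {\it Let $u_1,u_1',u_2,u_2',u_3$ be pairwise non-proportional vectors in a Hermitian space $W$ of dimension two. Assume that a nontrivial linear combination of $u_1u_1'$ and $u_2u_2'$ is a multiple of $u_3^2$ in ${\rm Sym}^2W$. Set $A_a:=\Pi_{u_a}+\Pi_{u_a'}$ for $a=1,2$, and $A_3:=2\Pi_{u_3}$. Then}
$$\tr(A_1A_2)+\tr(A_1A_3)+\tr(A_2A_3)>4.\leqno(2.3.1)$$
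\msn
{\it Proof.} Choose an orthonormal basis $e,e'$ with $e\in\C u_3$. After rescaling, we can write $u_a=z_ae+e'$ and $u_a'=z_a'e+e'$ for $a=1,2$. The hypothesis says that
$$z_1+z_1'=z_2+z_2'=:2s.$$
Multiplying $e$ by a number of absolute value one, we may assume $s\geqslant0$. In this basis,
$$A_a=\begin{pmatrix}y_a&x_a\\ \overline x_a&2-y_a\end{pmatrix}\quad(a=1,2),\qquad A_3=\begin{pmatrix}2&0\\0&0\end{pmatrix},$$
where
$$x_a=\frac{z_a}{1+|z_a|^2}+\frac{z'_a}{1+|z'_a|^2},\qquad y_a=\frac{|z_a|^2}{1+|z_a|^2}+\frac{|z'_a|^2}{1+|z'_a|^2}.$$
So the left-hand side of (2.3.1) equals $4+2\bigl(y_1y_2+{\rm Re}\,x_1\overline x_2\bigr)$.
\sk
Put $p_a:=z_az_a'$ and $D_a:=(1+|z_a|^2)(1+|z_a'|^2)$. Since $z_a\ne z_a'$, we have
$$D_ax_a=2s(1+p_a),\qquad D_ay_a=|z_a|^2+|z_a'|^2+2|p_a|^2>2\bigl(s^2+|p_a|^2\bigr).$$
Using ${\rm Re}\,\alpha\overline\beta\geqslant-\frac14|\alpha-\beta|^2$ for $\alpha=1+p_1$ and $\beta=1+p_2$, we obtain
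$$\begin{aligned}\tfrac14D_1D_2\bigl(y_1y_2+{\rm Re}\,x_1\overline x_2\bigr)&>\bigl(s^2+|p_1|^2\bigr)\bigl(s^2+|p_2|^2\bigr)-\tfrac14s^2|p_1-p_2|^2\\&\geqslant s^2\bigl(|p_1|^2+|p_2|^2-\tfrac14|p_1-p_2|^2\bigr)\geqslant0.\end{aligned}$$
This proves (2.3.1).\hfill$\Box$
\msn
{\bf 2.4.~Non-existence of uniform colorings.} We use the following form of the Kempf--Ness theorem \cite{KN}, see also \cite{Ba}, \cite{dBP}. Let $\ell_1,\dots,\ell_d$ be nonzero vectors in a complex vector space of dimension three, with positive integer weights $w_i$ of sum $M$. Assume that for $r=1,2$ the vectors in any subspace of dimension $r$ have total weight less than $rM/3$. Then there is a Hermitian metric for which
$$\sum_iw_i\,\Pi_{\ell_i}=\frac M3\,{\rm id}.\leqno(2.4.1)$$
(The hypothesis is stability for $SL_3$, and the metric minimizes $\sum_iw_i\log\|\ell_i\|^2$ among the metrics of determinant one.)
\msn
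{\bf Proposition~2.4.} {\it An essential line arrangement in $\PP^2$ has no uniform coloring.}
\msn
{\it Proof.} By Lemma~2.2 there are two cases to exclude. For type $(1,1,1,1,1)$, give every line weight 1, and set $h:=\nu$. For type $(2,2,1)$ with (2.2.2), give the three colors the weights $1,1,2$, and set $h:=2\nu$. In both cases each color has total weight $h$, and $M=kh$ is $5\nu$ or $6\nu$ respectively.
\sk
Since $\nu\geqslant2$, each line has weight less than $M/3$. The lines through a mixed point have total weight 5 or 6 respectively, and those through any other point have total weight at most $h$. These numbers are less than $2M/3$. So we can choose a metric satisfying (2.4.1) on the space of linear forms.
\sk
Let $A_a$ be the sum of the $w_i\Pi_{\ell_i}$ over the lines of color $a$. It is a Hermitian operator of trace $h$ on a space of dimension three, so $\tr(A_a^2)\geqslant h^2/3$. Summing over ordered pairs, we get from (2.4.1)
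$$\sum_{a\ne b}\tr(A_aA_b)=\frac{k^2h^2}3-\sum_a\tr(A_a^2)\leqslant\frac{k(k-1)h^2}3.\leqno(2.4.2)$$
The last term is $20\nu^2/3$ in the first case and $8\nu^2$ in the second.
\sk
For $P\in\Sigma$, let $A_{P,a}$ be the part of $A_a$ coming from the lines through $P$. These operators are supported on the two-dimensional space $W_P$ of linear forms vanishing at $P$. Two lines of different colors meet in exactly one point of $\Sigma$. Hence
$$\sum_{a\ne b}\tr(A_aA_b)=\sum_{P\in\Sigma}\tau_P\qquad\hbox{with}\quad\tau_P:=\sum_{a\ne b}\tr(A_{P,a}A_{P,b}).\leqno(2.4.3)$$
In the first case the $A_{P,a}$ are five projectors of rank one on $W_P$, so
$$\tau_P=\tr\Bigl(\bigl(\textstyle\sum_aA_{P,a}\bigr)^2\Bigr)-5\geqslant\frac{25}2-5>\frac{20}3.$$
In the second case, the quadratic terms of (2.2.2) at $P$ give the hypothesis of Lemma~2.3 for the five linear forms vanishing at $P$. So $\tau_P>8$. As $|\Sigma|=\nu^2$, the equality (2.4.3) contradicts (2.4.2) in both cases.\hfill$\Box$
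\msn
{\bf 2.5.~Proof of Theorem~1 in cases (a) and (b).} By Zariski's theorem on fundamental groups, the restriction to a general plane does not change $H^1(\Ff,\C)_\la$. It also preserves (M) and the dual $(5)$-graph, and the plane can be chosen over $\Q$. So in all three cases we may assume that $X=L$ is an essential line arrangement. For these, the vanishing for ${\rm ord}\,\la\geqslant6$ is proved in \cite{XYZ}.
\sk
Assume $H^1(\Ff,\C)_\la\ne0$ with ${\rm ord}\,\la=5$. By Propositions~2.1 and 2.4, condition (i) of Theorem~2 fails. So (ii) holds, which is impossible in case (b). In case (a), let $K$ be a finitely generated field of definition of the lines with $\sqrt5\notin K$. The nontrivial automorphism of $K(\sqrt5)$ over $K$ extends to some $\si\in{\rm Aut}(\C)$. Then $L^\si=L$, which again contradicts (ii).\hfill$\Box$
\msn
{\bf 2.6.~Proof of Theorem~1 in case (c).} We keep the reductions of (2.5), and assume $H^1(\Ff,\C)_\la\ne0$ with ${\rm ord}\,\la=5$. By the modular bound \cite[Theorem~11.3]{PS1} and the description of cocycles in \cite[Lemma~3.1]{PS2}, there is a non-constant function $\kappa:\{1,\dots,d\}\to\FF_5$ with the following property at each $P\in{\rm Sing}\,L$:
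$$\begin{aligned}&\hbox{$\kappa$ is constant on the lines through $P$}&&\hbox{if }m_P\notin5\Z,\\&\textstyle\sum_{L_i\ni P}\kappa(i)=0&&\hbox{if }m_P\in5\Z.\end{aligned}\leqno(2.6.1)$$
Color the lines by $\kappa$. It is constant on each connected component of the dual $(5)$-graph, so it takes at most three values. Mixed points exist, and they have multiplicity 5 by (M).
\sk
If $\kappa$ took only two values, then (2.6.1) at a mixed point would give $m(\kappa_1-\kappa_2)=0$ with $0<m<5$ and $\kappa_1\ne\kappa_2$, which is impossible. So it takes three values, and each color is a single connected component of the graph. The affine group of $\FF_5$ preserves (2.6.1) and is transitive on subsets with three elements. We may thus assume that the colors $1,2,3$ have values $1,-1,0$. By (2.6.1), the numbers of lines of the three colors at a mixed point are then $(2,2,1)$ or $(1,1,3)$.
\sk
Let $f_a$ be the product of the $\ell_i$ of color $a$. The forms $f_1,f_2$ cut out the same divisor on each line of color 3. So they have the same degree, and $f_1/f_2$ is a nonzero constant on each such line. Two adjacent lines of color 3 in the graph meet outside $\{f_1f_2=0\}$, and have the same constant. By connectedness, all the constants coincide. At a point of type $(1,1,3)$, however, $f_1/f_2$ induces a map of degree one on the exceptional curve, so the three lines of color 3 would have distinct constants. Hence all mixed points have type $(2,2,1)$, and the coloring is uniform. This contradicts Proposition~2.4.\hfill$\Box$
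\msn
{\bf Remark~2.6.} Condition (M) is used only to ensure that the mixed points in (2.1) and (2.6) are quintuple. By Theorem~2, it can be dropped in cases (a) and (b) as soon as the fibration in (i) is excluded for arbitrary multiplicities. For the full conjecture one would also have to treat the arrangements satisfying (ii), and for these the argument of Section~1 gives no fibration.

\end{document}
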